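\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Ideal}{\mathcal{I}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\M}{\Lambda}
\newcommand{\Sp}{\mathcal{S}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{A short proof that small cancellation rings are non-amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the axioms, of Atkarskaya's theorem that small cancellation rings are non-amenable. We show that such a ring is a free module over the group algebra of a free subgroup of rank two.
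\end{abstract}

\maketitle

\section{Introduction}

Small cancellation theory describes groups whose relators have only short overlaps (see~\cite{LS}). Atkarskaya, Kanel-Belov, Plotkin and Rips developed a counterpart for quotients $\Alg=k\Fr/\Ideal$ of the group algebra of a free group, first for one example~\cite{AKPR1} and then axiomatically~\cite{AKPR2,AKPR3}. Gromov conjectured that these rings are non-amenable (see~\cite{B,El} for amenability of algebras). Atkarskaya proved this under natural additional assumptions in~\cite[Theorem~4]{At}. Here we give a simpler proof of her theorem, see Theorem~\ref{main} and Remark~\ref{constants}.

A group with a non-cyclic free subgroup is non-amenable, because it is a union of cosets of that subgroup. For algebras a free subalgebra is not enough, as is pointed out in~\cite{At}. What is missing is the decomposition into cosets, and we show that small cancellation rings have one: $\Alg$ is a free left $kE$-module for a suitable free subgroup $E\leqslant\Fr$ of rank two. Non-amenability follows at once.

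The proof in~\cite{At} rests on the structure theory of~\cite{AKPR2}, which is more than two hundred pages long. It builds a minimal basis of $\Alg$ for a special order on monomials and follows the basis decomposition of an element through multiplication by a long word. We need neither this basis nor this order. We measure words from the subtree spanned by $E$, so that multiplication by $E$ preserves the resulting filtration. This argument occupies Sections~\ref{subgroup_sec} and~\ref{main_sec}.

The argument uses one fact about the ideal $\Ideal$, Theorem~\ref{local}. This is a variant of the description of $\Ideal$ by dependencies in~\cite{AKPR2,AKPR3}, and we do not claim the statement as new. In Section~\ref{prel} we prove it from the axioms, so no result of~\cite{AKPR2} or~\cite{At} is used. The ideas of counting a minimal covering and its long members, and of passing to tensor products, come from~\cite{AKPR2}, and the reduction is in the spirit of the Diamond Lemma~\cite{Be}. The proof becomes short because the virtual members of the chart of~\cite{AKPR2} are replaced by \emph{cores}, which are defined by a greedy algorithm. We also use the larger constant and the symmetry assumption available in~\cite{At}, which~\cite{AKPR2} does not require.

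\section{Group-like small cancellation conditions for rings}

Let $k$ be a field and $\Fr$ a non-cyclic free group. Elements of $\Fr$ are identified with reduced words and are also called monomials. We write $a\cdot b$ for a product in $\Fr$, and $ab$ when the product has no cancellation. The linear span of a set $H$ is $\langle H\rangle$.

Let $\Rel\subseteq k\Fr$ be a set of \emph{relations}, $\Ideal$ the ideal it generates, and $\Alg=k\Fr/\Ideal$. Let $\Mon$ be the set of monomials that appear in relations. Two monomials are \emph{incident} if they appear in the same relation. An \emph{occurrence} in a word is a subword, in a given place, that belongs to $\Mon$. It is \emph{maximal} if it lies in no larger occurrence.

\begin{condition}[Compatibility Axiom]\label{comp}
The set $\Rel$ is closed under multiplication by non-zero scalars. If $p\in\Rel$ and a letter $x$ cancels on the left with some monomial of $p$, then $x\cdot p\in\Rel$. The same holds on the right.
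\end{condition}

\begin{definition}
A word $c\in\Mon$ is a \emph{small piece} if there are a relation $p$ with a monomial $a_1ca_2$ and a word $b_1cb_2\in\Mon$ such that $b_1\cdot a_1^{-1}\cdot p\notin\Rel$ or $p\cdot a_2^{-1}\cdot b_2\notin\Rel$. The empty word is also a small piece. The set of small pieces is denoted by $\Sp$.
\end{definition}

Both $\Mon$ and $\Sp$ are closed under taking subwords. As in~\cite{At}, for $u\in\Mon$ let $\M'(u)$ be the least number of small pieces and letters whose concatenation is $u$. Fix an integer $\tau$. A \emph{chain} is a sequence of monomials of $\M'$-measure $\geqslant\tau-2$ in which consecutive members are incident.

\begin{condition}[Small Cancellation Axiom]\label{sc}
Every non-zero element of $\langle\Rel\rangle$ contains a monomial of $\M'$-measure $\geqslant\tau+1$.
\end{condition}

\begin{condition}[Isolation Axiom, see \cite{AKPR2,AKPR3}]\label{iso}
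The following statement or its mirror image holds. Let $m\neq m'$ be joined by a chain, and let $c\in\Mon$, $\M'(c)\geqslant\tau-2$. Suppose that $cm$ and $cm'$ have no cancellation and are not in $\Mon$, and that $m$ and $m'$ are maximal occurrences in them. Let $cd$ and $cd'$ be the maximal occurrences containing $c$ in $cm$ and $cm'$. Suppose that $l_1cd$ and $l_2cd'$ are joined by a chain for some small pieces $l_1,l_2$. Then $d^{-1}\cdot m\neq d'^{-1}\cdot m'$.
\end{condition}

Throughout the paper we assume that Conditions~\ref{comp}--\ref{iso} hold with $\tau\geqslant20$, and that
\begin{equation}\label{sym}
\M'(u)=\M'(u^{-1})\quad\text{whenever } u,u^{-1}\in\Mon .
\end{equation}

\begin{remark}\label{constants}
Theorem~4 of~\cite{At} assumes~\eqref{sym}, Condition~\ref{comp}, Condition~\ref{iso} with a constant $\tau_0\geqslant16$, and Condition~\ref{sc} with the bound $\tau_0+10$. Condition~\ref{iso} becomes weaker as its constant grows. Hence our assumptions hold in that setting with $\tau=\tau_0+9\geqslant25$.
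\end{remark}

Let $\M$ be the word length on $\Fr$ with respect to the letters and $\Sp\cup\Sp^{-1}$. It is subadditive, invariant under inversion, and does not increase on subwords. By~\eqref{sym}, an element of $\Sp^{-1}\cap\Mon$ has $\M'$-measure at most $1$, so $\M=\M'$ on $\Mon$. From now on \emph{measure} means $\M$. A word of measure $\geqslant2$ is not a small piece.

\section{Preliminaries}\label{prel}

\begin{lemma}\label{shift}
Let $c\in\Mon\setminus\Sp$ and $p\in\Rel$.
\begin{enumerate}
\item If $p$ contains $a_1ca_2$ and $b\cdot c$ has no cancellation, then $bc\in\Mon$ if and only if $b\cdot a_1^{-1}\cdot p\in\Rel$. The mirror statement also holds.
\item \textup{(Gluing)} If $bc,\,cb'\in\Mon$, then $bcb'\in\Mon$.
\item If $p$ contains $a$, $x\cdot a\cdot y\in\Mon$ and $\M(a)\geqslant\M(x)+\M(y)+2$, then $x\cdot p\cdot y\in\Rel$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), one direction is the definition of a small piece, and the other holds because $b\cdot a_1^{-1}\cdot p$ contains $bca_2$. For (b), apply (a) to a relation containing $cb'$. In (c), the part of $a$ that survives in $x\cdot a\cdot y$ has measure $\geqslant2$, so (a) applies on the left and then on the right.
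\end{proof}

A \emph{syllable} is a word that belongs to $\Mon$ or has at most one letter. Let $\ell(g)$ be the least number of syllables with product $g$. A \emph{splitting} of $g$ is a representation of $g$ as a concatenation of $\ell(g)$ syllables. Subwords of syllables are syllables, so a product of $\ell(g)$ syllables equal to $g$ becomes a splitting after cancellation.

Let $\ell(g)=n\geqslant1$. Let $\alpha_i\leqslant\beta_i$ be the leftmost and the rightmost place at which the $i$-th syllable of a splitting can end, with $\alpha_0=\beta_0=0$. These places are found greedily: $\beta_i$ is the end of the longest syllable starting at $\beta_{i-1}$, and $\alpha_{i-1}$ is the start of the longest syllable ending at $\alpha_i$. We have $\beta_{i-1}<\alpha_i$, since otherwise $\ell(g)\leqslant(i-1)+(n-i)$. Cutting $g$ at all these places gives the \emph{decomposition}
\[
g=c_1l_1c_2l_2\ldots l_{n-1}c_n,\qquad c_i=[\beta_{i-1},\alpha_i],\quad l_i=[\alpha_i,\beta_i],\quad l_0=l_n=1 .
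\]
The words $l_{i-1}c_i$ and $c_il_i$ are syllables. We call $c_i$ the $i$-th \emph{core}. The first core is the shortest prefix whose removal decreases $\ell$. Put $u_i=l_{i-1}c_il_i$ and write $g=L_iu_iR_i$. We write $c_i(g)$, $u_i(g)$ when the word has to be named.

\begin{lemma}\label{cores}
\begin{enumerate}
\item The $i$-th syllable of any splitting contains $c_i$ and lies in $u_i$. In some splitting it equals $c_i$.
\item Every $l_i$ is a small piece.
\item If $\M(c_i)\geqslant2$, then $u_i$ is the unique maximal occurrence containing $c_i$, and it is the $i$-th syllable of a splitting.
\item Let $g=LuR$, where $u$ is a maximal occurrence and $\M(u)\geqslant4$. Then $n=\ell(L)+1+\ell(R)$ and $u=u_i$ for $i=\ell(L)+1$. The factors $c_1,l_1,\ldots,c_{i-1}$ depend only on $L$, and $c_{i+1},l_{i+1},\ldots,c_n$ depend only on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parts of $g$ before and after $c_i$ are products of $i-1$ and $n-i$ syllables. So any syllable containing $c_i$ is the $i$-th syllable of a splitting. This gives (a), and it gives (c) because $u_i\in\Mon$ by gluing. If $l_i\notin\Sp$, then $c_il_ic_{i+1}\in\Mon$ by gluing, and $\ell(g)<n$. This proves (b).

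For (d), take a splitting of $g$. By gluing and maximality, a syllable that does not lie in $u$ meets $u$ in a word of measure $\leqslant1$, and at most two such syllables meet $u$. So some syllable lies in $u$. The syllables before it cover $L$ and those after it cover $R$. Hence $n=\ell(L)+1+\ell(R)$, and $u$ is the $i$-th syllable of a splitting. By (a) and (b), $\M(c_i)\geqslant\M(u)-2\geqslant2$, so $u=u_i$ by (c). Finally, the cuts inside $L$ are found greedily from the two ends of $L$, and the same holds for $R$.
\end{proof}

\begin{lemma}\label{clean}
Let $g=LuR$ be as in Lemma~\ref{cores}\textup{(d)}, and let $b\neq1$ be incident to $u$. Then $L\cdot b\cdot R$ has no cancellation. If $\M(b)\geqslant4$, then $\ell(LbR)=n$, $u_i(LbR)=b$, and the decompositions of $g$ and $LbR$ differ only in the factors $l_{i-1},c_i,l_i$.
\end{lemma}

\begin{proof}
Let $p\in\Rel$ contain $u$ and $b$, and let $x$ be the last letter of $L$, if there is one. Suppose that $x$ cancels with $b$, or that $\M(b)\geqslant4$ and $xb\in\Mon$. Then $x\cdot p\in\Rel$ by Condition~\ref{comp} or Lemma~\ref{shift}(a). So $xu\in\Mon$, contrary to the maximality of $u$. The right side is symmetric. Now apply Lemma~\ref{cores}(d) to $LbR$.
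\end{proof}

\begin{definition}
A position $i$ of $g$ is \emph{long} if $\M(c_i)\geqslant\tau-2$. If $i$ is long and $p\in\Rel$ contains $u_i$, then $L_i\cdot p\cdot R_i$ is a \emph{local relation of $g$}, and each of its monomials is obtained from $g$ by a \emph{replacement}. The \emph{weight} $\omega(g)$ is the pair consisting of $\ell(g)$ and the number of long positions. Weights are ordered lexicographically.
\end{definition}

We now show that replacements at different positions are independent. Fix a word $g\neq1$. For a long position $i$, let $C_i$ be the smallest set that contains $u_i$ and has the following property: if $b$ is incident to a member of $C_i$, $\M(b)\geqslant4$, and $i$ is a long position of $L_ibR_i$, then $b\in C_i$. By Lemma~\ref{clean}, every $b\in C_i$ equals $u_i(L_ibR_i)$, so it is joined to $u_i$ by a chain in $C_i$. Let $\Rel_i$ be the set of relations that contain a member of $C_i$, and let $D_i\supseteq C_i$ be the set of all their monomials. If $i$ is not long, put $C_i=D_i=\{u_i\}$ and $\Rel_i=\varnothing$. Define the multilinear map
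\[
\mu(a_1,\ldots,a_n)=a_1\cdot l_1^{-1}\cdot a_2\cdot l_2^{-1}\cdots l_{n-1}^{-1}\cdot a_n ,
\]
so that $\mu(u_1,\ldots,u_n)=g$.

\begin{lemma}\label{product}
\begin{enumerate}
\item If $a\in\prod C_i$, then $\mu(a)$ has the same $\ell$ and the same long positions as $g$. Its local relations at a long position $i$ are exactly the polynomials $\mu(a_1,\ldots,a_{i-1},p,a_{i+1},\ldots,a_n)$, where $p\in\Rel$ contains $a_i$.
\item If $a\in\prod D_i\setminus\prod C_i$, then $\omega(\mu(a))<\omega(g)$.
\item The map $\mu$ is injective on $\prod C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in\prod D_i$. Call $i$ \emph{wide} if it is long and $\M(a_i)\geqslant8$. Starting from $\mu(u_1,\ldots,u_n)$, substitute $a_i$ for $u_i$ at the wide positions, one at a time and in any order. We claim that the substitution at $i$ preserves $\ell$ and changes only the factors $l_{i-1},c_i,l_i$ of the decomposition.

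Suppose that this is true so far. Let $h$ be the current word and $i$ a long position not yet treated. Then the $i$-th core of $h$ is still the subword $c_i$ of the entry $u_i$. By Lemma~\ref{cores}(a),(b), the $i$-th syllable of any splitting of $h$ has the form $x\cdot u_i\cdot y$ with $\M(x),\M(y)\leqslant2$, and substituting $b$ for $u_i$ in $\mu$ amounts to replacing this syllable by $x\cdot b\cdot y$. Applying Lemma~\ref{shift}(c) successively along chains in $C_i$, we get
\begin{equation}\label{transport}
x\cdot p\cdot y\in\Rel\quad\text{for all } p\in\Rel_i .
\end{equation}
If $i$ is wide, choose the splitting whose $i$-th syllable is $u_i(h)$. Take a sequence of incident monomials leading from $u_i$ through $C_i$ to $a_i$, and multiply its members by $x$ on the left and $y$ on the right. By~\eqref{transport} we obtain a sequence of incident monomials, all of measure $\geqslant8-4=4$. Lemma~\ref{clean}, applied to each step, proves the claim.

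From now on let $h$ be the result of all the wide substitutions. Any wide position may be treated first, so
\begin{equation}\label{newcores}
c_i(h)=c_i(L_ia_iR_i)\ \text{ if $i$ is wide},\qquad c_i(h)=c_i(g)\ \text{ otherwise}.
\end{equation}

(a) Here all long positions are wide, so $h=\mu(a)$, and the first statement follows from~\eqref{newcores}. Treating $i$ last, we get $u_i(h)=x\cdot a_i\cdot y$ with $x,y$ as above. By Lemma~\ref{shift}(c), used in both directions, $p\mapsto x\cdot p\cdot y$ is a bijection from the relations containing $a_i$ to those containing $u_i(h)$. This gives the second statement.

(b) Let $N$ be the set of long positions that are not wide. By~\eqref{transport}, $\mu(a)$ is obtained from any splitting of $h$ by replacing the $i$-th syllable, for each $i\in N$, with a syllable of measure $\leqslant7+4<\tau-2$. So $\ell(\mu(a))\leqslant n$, and we may assume equality. By Lemma~\ref{cores}(a), no position in $N$ is long in $\mu(a)$. For $j\notin N$, choose the splitting whose $j$-th syllable is $c_j(h)$. It shows that $c_j(\mu(a))$ is a subword of $c_j(h)$. So by~\eqref{newcores}, a position $j$ can be long in $\mu(a)$ only if it is long in $g$ and $a_j\in C_j$. Hence $\mu(a)$ has fewer long positions than $g$.

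(c) By symmetry we may assume that Condition~\ref{iso} holds as written. Suppose that $\mu(a)=\mu(a')=G$ with $a\neq a'$, and let $s$ be the last index with $a_s\neq a'_s$. Move the $s$-th entry of $a$ to $a'_s$ along a chain in $C_s$. This turns $G$ into a word $G'\neq G$. Then move the entries $s-1,s-2,\ldots,1$, in this order, to their values in $a'$. This turns $G'$ back into $G$. By (a) and Lemma~\ref{clean}, each step at position $i$ replaces the maximal occurrence $l_{i-1}c_il_i$ of the current word by an incident one and keeps all other factors.

The first passage changes nothing before $l_{s-1}$, and the second changes nothing after it. So the decompositions of $G$ and $G'$ differ only in $l_{s-1}$, which is $d$ in $G$ and $d'\neq d$ in $G'$. In particular $s\geqslant2$ and the position $s-1$ is long. Let $l$, $c$, $e$ be the common values of $l_{s-2}$, $c_{s-1}$, $c_sl_s$ in $G$ and $G'$. The first passage gives a chain from $m=de$ to $m'=d'e$. The steps at position $s-1$ give a chain from $lcd'$ to some $l'cd$ with $l'\in\Sp$, because the later steps do not change $c_{s-1}$ or $l_{s-1}$. By Lemma~\ref{cores}(c), $cd$ and $m$ are maximal occurrences in $cm$, and $cd'$ and $m'$ are maximal occurrences in $cm'$. Thus Condition~\ref{iso} applies and gives $d^{-1}\cdot m\neq d'^{-1}\cdot m'$. But both sides equal $e$.
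\end{proof}

\begin{theorem}\label{local}
If a set $Y\subseteq\Fr$ is closed under replacements, then $\Ideal\cap\langle Y\rangle$ is spanned by the local relations of words of $Y$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} Call a non-zero polynomial $P\cdot p\cdot Q$, where $P,Q\in\Fr$ and $p\in\Rel$, a \emph{term}. Every term is a local relation of each of its monomials of greatest weight.

Indeed, write the term with $P$ and $Q$ of least total length, and let $b$ be a monomial of $p$ of measure $\geqslant\tau+1$. By Condition~\ref{comp} and Lemma~\ref{shift}(a), $PbQ$ has no cancellation and $b$ is a maximal occurrence in it, since otherwise a letter of $P$ or $Q$ could be absorbed into $p$. By Lemma~\ref{cores}, the corresponding core has measure $\geqslant\tau-1$. So the term is a local relation of $PbQ$. By Lemma~\ref{product}(a),(b), each of its monomials either has smaller weight, or has the same weight and the term as a local relation.

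\medskip
\textbf{Step 2.} Fix $g$ as above and put $X=\mu(\prod C_i)$. Let $f$ be a linear combination of local relations of words of $X$, and suppose that no word of $X$ appears in $f$. Then $f$ is a linear combination of terms whose monomials all have weight $<\omega(g)$.

Put $J_i=\langle\Rel_i\rangle$ and $B_i=\langle D_i\setminus C_i\rangle$. A monomial in $D_i$ of measure $\geqslant\tau+1$ belongs to $C_i$, by Lemmas~\ref{clean} and~\ref{cores}(b). So $J_i\cap B_i=0$ by Condition~\ref{sc}, and we can write $\langle D_i\rangle=J_i\oplus B_i\oplus N_i$. Accordingly, $\bigotimes\langle D_i\rangle$ is a direct sum of $3^n$ tensor products.

By Lemma~\ref{product}(a), $f=\mu(\varphi)$, where $\varphi$ lies in the sum of the products that have a factor $J_i$. By Lemma~\ref{product}(b),(c), no tuple from $\prod C_i$ appears in $\varphi$. So $\varphi$ also lies in the sum of the products that have a factor $B_j$. Hence it lies in the sum of the products that have factors of both kinds. These are spanned by tensors with one entry in some $\Rel_i$, another entry in some $D_j\setminus C_j$, and monomials in the other places. Now apply Lemma~\ref{product}(b).

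\medskip
\textbf{Step 3.} Write an element of $\Ideal\cap\langle Y\rangle$ as a sum of terms, and call a term \emph{bad} if it is not in $\langle Y\rangle$. Suppose that there are bad terms, and let $g$ have the greatest weight among their monomials. By Step~1, $g\notin Y$. Every word of $X=\mu(\prod C_i)$ leads to $g$ by replacements, so $X\cap Y=\varnothing$.

Hence the terms that contain a word of $X$ are bad, and by Step~1 they are local relations of words of $X$. No word of $X$ appears in their sum. By Step~2 we can exchange them for terms of smaller weight. Weights are well-ordered, so after finitely many exchanges no bad terms remain. By Step~1, the remaining terms are local relations of words of $Y$.
\end{proof}

\section{Construction of a free subgroup}\label{subgroup_sec}

For a subgroup $E\leqslant\Fr$, let $T$ be the set of all prefixes of elements of $E$. This is the vertex set of the smallest subtree of the Cayley tree that contains $E$, so it is invariant under left multiplication by $E$. As in~\cite[Section~4]{At}, we start from a word of small measure outside $\Mon$.

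\begin{lemma}\label{subgroup}
Assume that some non-empty word is not in $\Mon$. Then there is a free subgroup $E\leqslant\Fr$ with basis $v_1,v_2$ such that the words of $\Mon$ that label paths in $T$ have bounded length and have measure $\leqslant13$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest non-empty word outside $\Mon$. If $w$ has at least three letters, then by gluing the part between its first and last letters is a small piece. So in all cases $\M(w)\leqslant3$.

Since $\Fr$ is not cyclic, there are letters $x,y$ such that $wxw^{-1}$ and $w^{-1}yw$ have no cancellation. Put $s=wxw^{-1}$, $v_1=sy$ and $v_2=s^{-1}y^{-1}$. The four words $v_1^{\pm1},v_2^{\pm1}$ begin with four different symbols among $s^{\pm1},y^{\pm1}$. So no symbol cancels in a reduced word in $v_1,v_2$, and such a word is a concatenation of alternating blocks $wx^{\gamma}w^{-1}$ and $y^{\delta}$ with $\gamma,\delta\in\{\pm1,\pm2\}$. In particular, $v_1,v_2$ generate a subgroup $E$ freely.

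The label of a path in $T$ is a subword of an element of $E$. If it belongs to $\Mon$, then it does not contain $w$, so it is a subword of some $wx^{\gamma}w^{-1}y^{\delta}w$. Its length is therefore bounded, and its measure is at most $3+2+3+2+3=13$.
\end{proof}

\section{Non-amenability of small cancellation rings}\label{main_sec}

Following~\cite{B}, an algebra $\Alg\neq0$ is \emph{non-amenable} if there are $\varepsilon>0$ and a finite-dimensional subspace $S\subseteq\Alg$ with the following property: for every finite-dimensional subspace $H\neq0$ of $\Alg$, some $v\in S$ satisfies $\dim((H+vH)/H)\geqslant\varepsilon\dim H$.

\begin{theorem}\label{main}
Let $\Fr$ be a non-cyclic free group, and let $\Rel\subseteq k\Fr$ satisfy~\eqref{sym} and Conditions~\ref{comp}--\ref{iso} with $\tau\geqslant20$. Assume that some non-empty word is not in $\Mon$, and let $E$ be the subgroup from Lemma~\ref{subgroup}. Then $\Alg=k\Fr/\Ideal$ is a non-zero free left $kE$-module, and $\Alg$ is non-amenable.
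\end{theorem}

\begin{proof}
\textbf{Step 1.} We attach to every word $g$ a number $\rho(g)$ and a set $Z(g)\subseteq T$. Write $g=tr$, where $t$ is the vertex of $T$ nearest to $g$, and call $r$ the \emph{tail} of $g$. If $r=1$, put $\rho(g)=0$ and $Z(g)=\{t\}$. Otherwise let $c$ be the first core of $r$, and put
\begin{align*}
\rho(g)&=2\ell(r)-1, & Z(g)&=\{t\} && \text{if } \M(c)\leqslant1,\\
\rho(g)&=2\ell(r), & Z(g)&=\{z\in T\mid z^{-1}\cdot t\cdot c\in\Mon\} && \text{if } \M(c)\geqslant2 .
\end{align*}
For $z\in T$, the word $z^{-1}\cdot t$ labels a path in $T$ and does not cancel with $c$. So $Z(g)$ is a bounded set by Lemma~\ref{subgroup}, and it contains $t$.

Left multiplication by $e\in E$ preserves tails, so $\rho(e\cdot g)=\rho(g)$ and $Z(e\cdot g)=e\cdot Z(g)$. A non-trivial element of $\Fr$ has unbounded orbits. Hence $E$ permutes the sets $Z(g)$ freely.

\medskip
\textbf{Step 2.} If $h$ is obtained from $g$ by a replacement, then $\rho(h)\leqslant\rho(g)$, and $Z(h)=Z(g)$ in the case of equality.

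The replaced occurrence has measure $\geqslant\tau-2\geqslant18$, and its part inside $t$ has measure $\leqslant13$. So its part $u$ inside $r$ has measure $\geqslant5$, and by gluing $u$ is a maximal occurrence in $r$. Write $r=LuR$. By Condition~\ref{comp}, $h=t\cdot L\cdot b\cdot R$, where $u$ and $b$ are monomials of one relation $p$.

The tail $r'$ of $h$ is a suffix of $L\cdot b\cdot R$. So $\ell(r')\leqslant\ell(L)+1+\ell(R)=\ell(r)$ by Lemma~\ref{cores}(d), and we may assume equality. Then $b\neq1$, and $LbR$ has no cancellation by Lemma~\ref{clean}. Let $c'$ be the first core of $r'$.

Suppose that $L\neq1$. Then $LbR$ and $r$ begin with the same letter, so $t$ is also the vertex of $T$ nearest to $h$, and $r'=LbR$. The word $L$ is $c$ followed by $\ell(L)-1$ syllables, so removing the prefix $c$ from $r'$ decreases $\ell$. Hence $c'$ is a prefix of $c$, and $\rho(h)\leqslant\rho(g)$. In the case of equality $Z(h)=Z(g)$: this is clear if $\M(c)\leqslant1$, and it follows by gluing if $\M(c')\geqslant2$.

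Suppose that $L=1$. Then $u=u_1(r)$ begins with $c$ and $\M(c)\geqslant4$. So $\rho(g)=2\ell(r)\geqslant\rho(h)$. Assume equality, that is, $\M(c')\geqslant2$. Write $bR=dr'$, so that $t\cdot d$ is the vertex of $T$ nearest to $h$. Since $\ell(r')>\ell(R)$, the word $dc'$ is a prefix of $b$. Apply Lemma~\ref{shift}(a) to $c$ in $u$ and to $c'$ in $b$. For $z\in T$ it gives
\[
z\in Z(g)\iff z^{-1}\cdot t\cdot p\in\Rel\iff z\in Z(h).
\]

\medskip
\textbf{Step 3.} The module $\Alg$ is non-zero and free.

Let $Y_j=\{g\mid\rho(g)\leqslant j\}$, and let $\Alg_j$ be the image of $\langle Y_j\rangle$ in $\Alg$, with $\Alg_{-1}=0$. These are $kE$-submodules with union $\Alg$. By Step~2, $Y_j$ is closed under replacements. So by Theorem~\ref{local}, $\Alg_j/\Alg_{j-1}$ is the quotient of $\langle Y_j\setminus Y_{j-1}\rangle$ by the local relations of words of $Y_j$, with their monomials from $Y_{j-1}$ deleted. By Step~2 again, each of these polynomials involves only one value of $Z$. Therefore
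\[
\Alg_j/\Alg_{j-1}=\bigoplus_Z Q_Z,\qquad e\,Q_Z=Q_{e\cdot Z}\quad(e\in E),
\]
where $Q_Z$ is spanned by the words $g$ with $\rho(g)=j$ and $Z(g)=Z$.

Choose one $Z$ in each $E$-orbit and a linear basis of its $Q_Z$. Since $E$ permutes the sets $Z$ freely, these elements form a $kE$-basis of $\Alg_j/\Alg_{j-1}$. Their lifts, for all $j$, form a $kE$-basis of $\Alg$. The words of $Y_0=T$ have no long positions by Lemma~\ref{subgroup}, so $\Alg_0\cong\langle T\rangle\neq0$.

\medskip
\textbf{Step 4.} The map $(a_1,a_2)\mapsto(v_1-1)a_1+(v_2-1)a_2$ is injective on $kE\oplus kE$. This classical fact (see~\cite{Fox}) holds because the map is the boundary map of the Cayley tree of $E$. By Step~3 the map is also injective on $\Alg\oplus\Alg$. So for every finite-dimensional subspace $H\subseteq\Alg$ we have
\[
\dim(H+v_1H+v_2H)\geqslant\dim\bigl((v_1-1)H\oplus(v_2-1)H\bigr)=2\dim H .
\]
Hence $\dim((H+v_iH)/H)\geqslant\frac12\dim H$ for $i=1$ or $i=2$. Thus $\Alg$ is non-amenable, with $S=\langle v_1,v_2\rangle$ and $\varepsilon=\frac12$.
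\end{proof}

\section{Examples}

By Remark~\ref{constants}, Theorem~\ref{main} applies to every ring covered by~\cite[Theorem~4]{At}, in particular to the examples in~\cite[Section~6]{At}. One of them is the ring of~\cite{AKPR1}, with large parameters, in which a binomial $1+w$ is made invertible. The others are group algebras of groups satisfying $C(52)$. Each of these rings contains the group algebra of a free group of rank two and is a free module over it. For group algebras, the freeness is the usual decomposition into cosets.

\end{document}
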